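\documentclass[reqno,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\df}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\AIso}{\widetilde{\rm Iso}}
\newcommand{\Conf}{{\rm Conf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Almost isometries via arrival times]{Almost isometries and conformal maps of stationary spacetimes via arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Javaloyes, Lichtenfelz and Piccione that identifies the conformal maps of a conformastationary spacetime with the almost isometries of its Fermat metrics. An almost isometry of a Finsler manifold $S$ lifts to a map of $S\times\R$ that preserves the functions $t-d(x,\cdot)$ up to constants, and these functions provide local charts. The lift is therefore smooth, and its conformality is a pointwise identity. The isomorphism of Lie groups is recovered as well.
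\end{abstract}

\maketitle

\section{Introduction}

A distance that may depend on the direction of travel is called a quasi-metric. Replacing such a distance $d(x,y)$ by $d(x,y)+f(y)-f(x)$ does not change the excess $d(x,y)+d(y,z)-d(x,z)$ in the triangle inequality. Bijections that preserve this excess were introduced by M.~A.~Javaloyes, L.~Lichtenfelz and P.~Piccione \cite{JLP} under the name of \emph{almost isometries}, and have since been studied in \cite{DJV,Mat}.

The motivation comes from Relativity. Light propagation in a spacetime $S\times\R$ with a timelike conformal field $K=\partial_t$ is governed by a Randers metric on $S$, the Fermat metric \cite{CJS,Jav}. The main theorem of \cite{JLP} says that conformal maps induce almost isometries of Fermat metrics. Conversely, every almost isometry comes from a conformal map, unique up to the flow of $K$, and this gives an isomorphism of Lie groups (see \cite[Theorem 4.3, Proposition 4.7 and Theorem 4.14]{JLP}). J.~Herrera and Javaloyes \cite{HJ} extended the description of conformal maps to pre-Randers metrics, defining almost isometries there by a differential identity.

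The substantial point is regularity, since an almost isometry is a priori only a bijection. In \cite{JLP} one compares lengths of curves to show that it is an isometry of the symmetrized Finsler metric, passes to an averaged Riemannian metric, applies the smoothness theorem of Myers and Steenrod \cite{MS}, and then proves separately that $f$ is smooth. The link with the spacetime is made through Fermat's principle and the conformal invariance of lightlike pregeodesics. The Finslerian Myers--Steenrod theorem, of which B.~Aradi and D.~Cs.~Kert\'esz \cite{AK} gave a simple proof, can replace the averaging. It leaves the other steps in place, because almost isometries do not preserve distances.

Our goal is a proof that needs none of these steps. We work on $S\times\R$ with the functions $u_x(y,t)=t-d(x,y)$, which give the time at which a signal must leave $x$ in order to arrive at $y$ at time $t$. The lift of an almost isometry preserves them up to constants, and $\dim S+1$ of them form a chart. So the lift is a translation in suitable coordinates, and the almost isometry and $f$ are seen to be smooth at once. The argument uses only the textbook local properties of a Finsler distance.

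The idea is adapted from the proof of the Myers--Steenrod theorem by distance coordinates, found in P.~Petersen's book \cite{Pet} and carried to Finsler manifolds in \cite{AK}. From \cite{AK} we also take the device of placing the base points on short geodesics. Charts made of times of emission are familiar in relativistic positioning \cite{CP}, and differences of distances play a similar role in inverse problems \cite{LS}. What we add is that these coordinates absorb the unknown function $f$, so that no reduction to true isometries is needed.

The paper is arranged as follows. In Section~\ref{sec:quasi} we define the lift of an almost isometry. In Section~\ref{sec:finsler} we construct the charts (Lemma~\ref{chart}) and deduce the regularity of almost isometries for arbitrary Finsler metrics (Proposition~\ref{smooth}). In Section~\ref{sec:conf} we prove the correspondence with conformal maps (Theorem~\ref{main}) and its Lie group form (Theorem~\ref{lie}). No result of \cite{JLP} is used.

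\section{Quasi-metrics and lifts of almost isometries}\label{sec:quasi}

A \emph{quasi-metric} on a set $X$ is a function $d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies $d(x,z)\le d(x,y)+d(y,z)$. We give $X$ the topology of the metric $d(x,y)+d(y,x)$, in which $d$ is continuous by the triangle inequality. For $x\in X$, put
\[
u_x:X\times\R\to\R,\qquad u_x(y,t)=t-d(x,y).
\]

\begin{defi}
A bijection $\varphi:(X_1,d_1)\to(X_2,d_2)$ is an \emph{almost isometry} if it preserves the triangular function $T(x,y,z)=d(x,y)+d(y,z)-d(x,z)$. A \emph{potential} for $\varphi$ is a function $f:X_1\to\R$ such that
\begin{equation}\label{pot}
d_2\big(\varphi(x),\varphi(y)\big)=d_1(x,y)+f(y)-f(x)\qquad\text{for all }x,y\in X_1 .
\end{equation}
The \emph{lift} of the pair $(\varphi,f)$ is the map
\begin{equation}\label{lift}
\psi:X_1\times\R\to X_2\times\R,\qquad \psi(x,t)=\big(\varphi(x),t+f(x)\big).
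\end{equation}
\end{defi}

Our potentials live on the domain of $\varphi$; the function in \cite[Proposition 2.8]{JLP} is $f\circ\varphi^{-1}$. Apart from \eqref{key}, the next lemma is contained in \cite[Section 2]{JLP}. We include its proof.

\begin{lemma}\label{basic}
A bijection $\varphi$ is an almost isometry if and only if it has a potential $f$, which is then unique up to an additive constant. In this case the lift $\psi$ is a homeomorphism, and
\begin{equation}\label{key}
u_{\varphi(x)}\circ\psi=u_x+f(x)\qquad\text{for every }x\in X_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c(x,y)=d_2(\varphi(x),\varphi(y))-d_1(x,y)$ and fix $x_0\in X_1$. Preservation of $T$ means that $c(x,y)+c(y,z)=c(x,z)$. If this holds, then $c(x_0,\cdot)$ is a potential. Conversely, any potential $f$ gives this identity, and
\begin{equation}\label{formula}
f(x)=f(x_0)+d_2\big(\varphi(x_0),\varphi(x)\big)-d_1(x_0,x).
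\end{equation}
By \eqref{pot}, $\varphi$ preserves $d(x,y)+d(y,x)$, so it is a homeomorphism. Then $f$ is continuous by \eqref{formula}, and $\psi$ is a homeomorphism. Finally, \eqref{key} is a rearrangement of \eqref{pot}.
\end{proof}

Note that $-f\circ\varphi^{-1}$ is a potential for $\varphi^{-1}$, and that the corresponding lift is $\psi^{-1}$.

\section{Almost isometries of Finsler manifolds}\label{sec:finsler}

Manifolds will be smooth, connected and of positive dimension. A Finsler metric $F$ on $S$ is smooth and positive off the zero section, positively homogeneous and strongly convex. It need not be reversible or complete. Its distance $d(x,y)$ is the infimum of $\int F(\dot\gamma)$ over the piecewise smooth curves from $x$ to $y$. This is a quasi-metric, and it induces the topology of $S$ \cite[Section 6.2]{BCS}.

We use two standard facts.
\begin{itemize}
\item[(F1)] Every point has an open neighborhood $U$ such that $d(x,\cdot)$ is smooth on $U\setminus\{x\}$ for each $x\in U$.
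\item[(F2)] Every nonzero $v\in TS$ is the velocity $\dot\gamma(0)$ of a smooth curve $\gamma:(-\varepsilon,\varepsilon)\to S$ with $d(\gamma(a),\gamma(b))=(b-a)F(v)$ whenever $a\le b$.
\end{itemize}
Both come from the existence of uniformly normal neighborhoods (see \cite{Whi} and \cite[Section 5.3 and Theorem 6.3.1]{BCS}). Namely, every point has an open neighborhood $U$ and a radius $r>0$ with the following property. For each $x\in U$, the map $\exp_x$ is a $C^1$ diffeomorphism, smooth off the origin, from $\{w\in T_xS:F(w)<r\}$ onto an open set containing $U$, and $d(x,\exp_xw)=F(w)$ on this ball. Thus $d(x,\cdot)=F\circ\exp_x^{-1}$ on $U$, which gives (F1), and a short geodesic with velocity $v$ gives (F2).

\begin{lemma}\label{chart}
Let $n=\dim S$, let $U$ be as in {\rm(F1)}, and let $(y,t)\in U\times\R$. There are points $x_0,\dots,x_n\in U\setminus\{y\}$ such that $(u_{x_0},\dots,u_{x_n})$ is a smooth chart of $S\times\R$ around $(y,t)$.
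\end{lemma}

\begin{proof}
By the inverse function theorem, it suffices to show that the differentials $\df u_x$, with $x\in U\setminus\{y\}$, span the cotangent space at $(y,t)$. Let $(v,\tau)\in T_yS\times\R$ be annihilated by all of them.

Suppose that $v\ne0$. Take $\gamma$ as in (F2), and $a<0$ so close to $0$ that $x=\gamma(a)$ lies in $U$. Then $d(x,\gamma(s))=(s-a)F(v)$ for $s$ near $0$. Hence $x\ne y$ and
\[
0=\df u_x(v,\tau)=\tau-F(v),
\]
so $\tau>0$. The same reasoning applied to $(-v,-\tau)$ gives $-\tau>0$, a contradiction. Therefore $v=0$, and then $\tau=\df u_x(0,\tau)=0$.
\end{proof}

\begin{prop}\label{smooth}
Let $\varphi:(S_1,F_1)\to(S_2,F_2)$ be a bijection between Finsler manifolds, and let $f:S_1\to\R$ be any function. Then \eqref{pot} holds if and only if $\varphi$ is a diffeomorphism, $f$ is smooth and
\begin{equation}\label{inf}
\varphi^*F_2=F_1+\df f .
\end{equation}
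\end{prop}

\begin{proof}
If \eqref{inf} holds, $\varphi$ adds $f(y)-f(x)$ to the length of every piecewise smooth curve from $x$ to $y$. Taking infima gives \eqref{pot}.

Assume \eqref{pot}, and fix $(y,t)\in S_1\times\R$. Since $\varphi$ is a homeomorphism, $y$ has an open neighborhood $U$ such that both $U$ and $\varphi(U)$ are as in (F1). Lemma~\ref{chart}, applied to $\varphi(U)$, gives points $x_j\in U\setminus\{y\}$ for which $\chi=(u_{\varphi(x_j)})_j$ is a chart around $\psi(y,t)$. By \eqref{key},
\[
\chi\circ\psi=\big(u_{x_j}+f(x_j)\big)_j ,
\]
and the right side is smooth near $(y,t)$. As $\psi$ is continuous, it is smooth near $(y,t)$. Thus $\varphi$ and $f$ are smooth, and by symmetry so is $\varphi^{-1}$.

Now let $v\in TS_1$ be nonzero, and take $\gamma$ as in (F2). For small $s>0$,
\[
sF_1(v)+f(\gamma(s))-f(\gamma(0))
=d_2\big(\varphi(\gamma(0)),\varphi(\gamma(s))\big)\le\int_0^s(\varphi^*F_2)(\dot\gamma).
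\]
Dividing by $s$ and letting $s\to0$, we get $F_1+\df f\le\varphi^*F_2$. The same inequality for $(\varphi^{-1},-f\circ\varphi^{-1})$, pulled back by $\varphi$, reads $\varphi^*F_2-\df f\le F_1$.
\end{proof}

\section{Conformal maps of conformastationary spacetimes}\label{sec:conf}

Let $(M,g)$ be a spacetime of dimension at least two, and let $K$ be a complete timelike conformal vector field. A \emph{$K$-splitting} is an identification $M=S\times\R$ in which $K=\partial_t$ and
\[
g=\Omega\,\big(g_0+2\,\omega\,\df t-\df t^2\big).
\]
Here $\Omega$ is a positive smooth function on $M$, and $g_0$ and $\omega$ are a Riemannian metric and a one-form on $S$. Such splittings exist when $(M,g)$ is distinguishing \cite{JS}, which is the setting of \cite{JLP}. Completing the square, we write
\[
\hat g:=g/\Omega=h-\theta^2,\qquad h=g_0+\omega^2,\qquad \theta=\df t-\omega .
\]
In particular,
\begin{equation}\label{theta}
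\hat g(K,K)=-1,\qquad \theta=-\hat g(K,\cdot).
\end{equation}
The \emph{Fermat metric} of the splitting is
\[
F(v)=\sqrt{h(v,v)}+\omega(v),\qquad v\in TS.
\]
It is a Finsler metric because $\omega$ has $h$-norm less than one \cite[Section 11.1]{BCS}. As observed for instance in \cite{Jav}, $\sqrt h$ and $\omega$ are the even and odd parts of $F$.

\begin{thm}\label{main}
Let $K_1$ and $K_2$ be complete timelike conformal fields on $(M,g)$. For $i=1,2$, choose any $K_i$-splitting $S_i\times\R$, with Fermat metric $F_i$. For a map $\psi:M\to M$, regarded as a map $S_1\times\R\to S_2\times\R$, the following are equivalent:
\begin{itemize}
\item[(a)] $\psi$ is a conformal diffeomorphism with $\psi_*K_1=K_2$;
\item[(b)] $\psi(x,t)=(\varphi(x),t+f(x))$, where $\varphi:(S_1,F_1)\to(S_2,F_2)$ is an almost isometry and $f$ is a potential for $\varphi$.
\end{itemize}
Consequently, every almost isometry is induced by a map as in {\rm(a)}, which is unique up to composition with the flow of $K_1$.
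\end{thm}

\begin{proof}
A diffeomorphism sends $K_1$ to $K_2$ if and only if it commutes with translations in $t$, that is, if and only if it has the form \eqref{lift}. So under (a), $\psi$ has this form with $\varphi$ a diffeomorphism and $f$ smooth. By Proposition~\ref{smooth}, the same is true under (b). For any such map,
\begin{align*}
\psi\text{ is conformal}
&\iff \psi^*\hat g_2=\hat g_1\\
&\iff \varphi^*h_2=h_1\ \text{ and }\ \psi^*\theta_2=\theta_1\\
&\iff \varphi^*h_2=h_1\ \text{ and }\ \varphi^*\omega_2=\omega_1+\df f\\
&\iff \varphi^*F_2=F_1+\df f .
\end{align*}
The first equivalence follows by evaluating on $(K_1,K_1)$. The second follows from \eqref{theta} and $\hat g_i=h_i-\theta_i^2$. The third holds because $\psi^*\theta_2=\df t+\df f-\varphi^*\omega_2$, and the fourth follows by taking even and odd parts.

By Proposition~\ref{smooth}, the last condition is equivalent to \eqref{pot}. Lemma~\ref{basic} now gives the equivalence of (a) and (b). It also gives the final claim, since potentials exist and are unique up to a constant.
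\end{proof}

\begin{rem}
If $\psi$ is any conformal diffeomorphism and $K$ is complete, timelike and conformal, then so is $\psi_*K$. Hence \cite[Theorem 4.3]{JLP} is the implication (a)$\Rightarrow$(b) with $K_1=K$ and $K_2=\psi_*K$. Moreover, any Finsler metric of the form $F-\df k$ is the Fermat metric of the splitting with time coordinate $t-k$, because $\theta=\df(t-k)-(\omega-\df k)$. So the theorem applies to all the representatives of the classes of Fermat metrics considered in \cite[Theorem 4.14]{JLP}.
\end{rem}

\subsection{The group of $K$-conformal maps}

Fix $K$ and a $K$-splitting. Let $\Conf_K(M,g)$ be the group of conformal diffeomorphisms that preserve $K$, let $\mathcal K$ be the subgroup given by the flow of $K$, and let $\AIso(S,F)$ be the group of almost isometries of $(S,F)$. All three carry the compact-open topology.

As in \cite{JLP}, the Lie structures come from a classical theorem: the smooth isometries of a connected Riemannian manifold form, in the compact-open topology, a Lie group that acts smoothly (\cite{MS}; see \cite[Chapter VI, Theorem 3.4]{KN}). This is the only place where we need it.

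\begin{thm}\label{lie}
$\Conf_K(M,g)$ and $\AIso(S,F)$ are Lie groups, and on the first of them the topologies of $C^k$ convergence on compact sets, $0\le k\le\infty$, all coincide. The map $\pi(\psi)=\varphi$ is a homomorphism of Lie groups with kernel $\mathcal K$, and it induces an isomorphism of Lie groups
\[
\bar\pi:\Conf_K(M,g)/\mathcal K\longrightarrow\AIso(S,F).
\]
\end{thm}

\begin{proof}
Write $G=\Conf_K(M,g)$, and consider the Riemannian metric $g_R=h+\theta^2$ on $M$. By the previous proof, the elements of $G$ preserve $h$ and $\theta$, hence $g_R$. Conversely, an isometry of $g_R$ that preserves $K$ also preserves $\theta=g_R(K,\cdot)$ and $\hat g=g_R-2\theta^2$. Thus $G$ is the centralizer of $\mathcal K$ in ${\rm Iso}(M,g_R)$. It is a closed subgroup, hence a Lie group acting smoothly on $M$. Smoothness of the action implies that convergence in $G$ is $C^\infty$ convergence on compact sets.

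By Theorem~\ref{main}, $\pi$ is a surjective homomorphism with kernel $\mathcal K$. For fixed $x_0\in S$, the same theorem shows that
\[
G\to\AIso(S,F)\times\R,\qquad \psi\mapsto\big(\varphi,f(x_0)\big)
\]
is a bijection. It is continuous, because $(\varphi,f)$ is the restriction of $\psi$ to $S\times\{0\}$. By \eqref{formula}, its inverse sends $(\varphi,c)$ to the map
\[
(x,t)\mapsto\big(\varphi(x),\ t+c+d(\varphi(x_0),\varphi(x))-d(x_0,x)\big).
\]
This expression is jointly continuous in $(\varphi,c,x,t)$, so the inverse is continuous too.

Therefore $\pi$ is continuous and open, $\mathcal K$ is closed, and $\bar\pi$ is an isomorphism of topological groups. As $G/\mathcal K$ is a Lie group, so is $\AIso(S,F)$. Continuous homomorphisms of Lie groups are smooth, so these Lie structures are the only ones compatible with the topologies, and $\pi$, $\bar\pi$ and $\bar\pi^{-1}$ are smooth.
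\end{proof}

\begin{rem}
In the setting of Theorem~\ref{main}, suppose that some $\psi_0$ satisfies (a), and let $\varphi_0$ be its almost isometry. Composition with $\psi_0$ identifies $\Conf_{K_1}(M,g)$ with the set of maps satisfying (a). Composition with $\varphi_0$ identifies $\AIso(S_1,F_1)$ with the set of almost isometries $(S_1,F_1)\to(S_2,F_2)$. These identifications define the manifold structures on the two sets, and they turn $\psi\mapsto\varphi$ into $\pi$. That map is therefore smooth, which is the remaining assertion of \cite[Theorem 4.14]{JLP}.
\end{rem}

\end{document}
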